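\documentclass[a4paper,reqno,10pt]{amsart}

\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\usepackage[T1]{fontenc}
\usepackage[hidelinks]{hyperref}

\swapnumbers
\newtheoremstyle{newplain}{5pt}{5pt}{\itshape}{}{\scshape}{. ---}{.5em}{}
\newtheoremstyle{newremark}{5pt}{5pt}{\rmfamily}{}{\scshape}{. ---}{.5em}{}
\theoremstyle{newplain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{newremark}
\newtheorem{Empty}[Theorem]{}

\newcommand{\R}{\mathbb{R}}
\newcommand{\diff}{\mathop{}\!\mathrm{d}}
\newcommand{\calD}{\mathscr{D}}
\newcommand{\bCH}{\mathbf{CH}}
\newcommand{\bF}{\mathbf{F}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\bN}{\mathbf{N}}
\DeclareMathOperator{\spt}{spt}
\newcommand{\hel}{\mathbin{\vrule height7pt width.5pt depth0pt
    \vrule height.5pt width6pt depth0pt}}
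\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}

\title{A short construction of the exterior product of fractional charges}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  We give a short proof of Bouafia's theorem that an
  $\alpha$-fractional and a $\beta$-fractional charge have an
  $(\alpha+\beta-1)$-fractional exterior product when
  $\alpha+\beta>1$. One factor is approximated by smooth forms, which
  are obtained by separating two finite-dimensional convex sets, and
  the product is controlled by a single geometric series. No
  convolution or paraproduct is needed, and the construction works
  over any compact subset of $\R^d$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

L.~C.~Young \cite{Youn} showed that $\int_0^1 f \diff g$ makes sense
for H\"older functions whose exponents add up to more than $1$.
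R.~Z\"ust \cite{Zust} did the same for
$\int f \diff g_1 \wedge \cdots \wedge \diff g_m$, over cubes and over
normal currents, when the exponents add up to more than $m$. Other
approaches to such integrals can be found in \cite{ChanSing, HMS}.

Ph.~Bouafia \cite{Boua} turned the wedges in this expression into an
actual binary operation. Among the charges of De~Pauw, Moonens and
Pfeffer \cite{DMP}, which are linear functionals on normal currents,
he singled out the \emph{$\alpha$-fractional} ones. They obey, locally,
\[
|\omega(T)| \leq C\, \bN(T)^{1-\alpha}\, \bF(T)^\alpha .
\]
This class contains the $\alpha$-H\"older forms and their exterior
derivatives, and for $\alpha = 1$ it consists of the locally flat
cochains of Whitney \cite{Whit}. Bouafia's main result
\cite[Theorem~6.1]{Boua} says that, for $\alpha+\beta>1$, the product
of smooth forms has a unique weak* continuous extension to pairs of
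$\alpha$- and $\beta$-fractional charges, with
$(\alpha+\beta-1)$-fractional values.

The proof in \cite{Boua} comes from harmonic analysis. It develops the
convolution of currents and of charges, shows that a mollified charge
is a smooth form, computes the $1$-fractional norm of smooth forms,
and proves a Littlewood--Paley summation result. Both factors are then
mollified, and the product is split into two paraproducts. Weak*
continuity is obtained by dominated convergence, and the case
$\alpha=\beta=1$ is handled separately. The product is taken up again
in \cite[Section~9]{Boua2}, a paper that also regularizes chains and
cochains by convolution, and a sketch appears in the survey
\cite{Boua3}. We have made a step-by-step comparison only with
\cite{Boua}.

We prove the same theorem without any of these steps. The argument
rests on three observations.
\begin{itemize}
\item[(A)] The flat norm is by definition a supremum over smooth
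  forms. Exchanging two quantifiers in the definition of
  fractionality therefore produces smooth approximations $\omega_n$ of
  $\omega$, with the bounds we need already built in.
\item[(B)] The second factor need not be approximated. We set
  \[
  (\omega \wedge \eta)(T) = \lim_{n \to \infty} \eta(T \hel \omega_n).
  \]
  One geometric series shows both that the limit exists and that it is
  fractional, endpoint exponents included.
\item[(C)] Weak* convergence implies norm convergence for every
  smaller exponent. As $\alpha+\beta>1$ is an open condition, weak*
  continuity follows from continuity.
\end{itemize}
Apart from the separation of convex sets in finite dimension, the only
result we quote is the Federer--Fleming compactness theorem, which is
used in \cite{Boua} as well. Since supports are never enlarged, we also
obtain the product over an arbitrary compact set.

Several ingredients are borrowed. The exchange of quantifiers in (A)
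is an instance of the minimax theorem \cite{Fan}, and we reproduce its
standard proof. Duality arguments have been part of the theory of
charges since \cite{DMP}. Our bounds on $\omega_n$ are modelled on the
Lipschitz approximation of H\"older functions in \cite{Semm} and
\cite[Lemma~2.2]{Zust}. Their analogues for mollified charges are in
\cite{Boua}, as are Lemma~\ref{lem:cap}(A) and the idea of cutting a
dyadic sum at the scale $\bF(T)/\bN(T)$. The formula in (B) is the
classical relation between cup and cap products, see \cite{Whit}, and
the series we estimate is a fractional decomposition in the sense of
\cite[Section~3]{Boua2}. The arithmetic of exponents is that of
bilinear real interpolation \cite{LionPeet}.

Sections~\ref{sec:prelim} and~\ref{sec:frac} contain the definitions
and three elementary inequalities. Section~\ref{sec:approx} carries
out (A), and Section~\ref{sec:main} carries out (B) and (C).

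\section{Preliminaries}
\label{sec:prelim}

\begin{Empty}[Notations]
  Our reference for currents is \cite{Fede}. We write $\calD^m$ for
  the space of compactly supported smooth $m$-forms on $\R^d$.
  Covectors carry the comass norm, and for $\phi \in \calD^m$ we put
  \[
  \|\phi\|_\flat = \max\{\|\phi\|_\infty, \|\diff\phi\|_\infty\}.
  \]
  The letter $K$ always denotes a compact subset of $\R^d$. The space
  $\bN_m(K)$ consists of the $m$-currents $T$ supported in $K$ for
  which $\bN(T) = \bM(T) + \bM(\partial T)$ is finite. Here $\bM$ is
  the mass, and the boundary term is omitted if $m=0$. The union of
  these spaces is $\bN_m(\R^d)$. Its elements have compact support, so
  they act on all smooth $m$-forms. As in \cite{Boua}, the flat norm is
  \[
  \bF(T) = \sup\{T(\phi) : \phi \in \calD^m,\ \|\phi\|_\flat \leq 1\}.
  \]
  It is a norm, and $\bF \leq \bN$. If $T$ is an $(m+m')$-current and
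  $\phi \in \calD^m$, then $T \hel \phi$ is the $m'$-current
  $\psi \mapsto T(\phi \wedge \psi)$. It is supported in
  $\spt T \cap \spt \phi$.
\end{Empty}

\begin{Theorem}[Federer--Fleming]
  \label{thm:FF}
  The set $B_m(K) = \{T \in \bN_m(K) : \bN(T) \leq 1\}$ is compact for
  the norm $\bF$.
\end{Theorem}

When $K$ is a closed ball, this is \cite[4.2.17(1)]{Fede}, which is
stated for a norm $\bF_K \geq \bF$. Any other $K$ lies in a closed
ball $K'$, and $B_m(K)$ is an $\bF$-closed subset of $B_m(K')$.

\section{Fractional charges}
\label{sec:frac}

\begin{Empty}[Definitions]
  Let $\omega \colon \bN_m(\R^d) \to \R$ be linear and let
  $0 \leq \alpha \leq 1$. We denote by
  $\|\omega\|_{\alpha,K} \in [0,\infty]$ the best constant in
  \[
  |\omega(T)| \leq \|\omega\|_{\alpha,K}\,
  \bN(T)^{1-\alpha}\, \bF(T)^\alpha
  \qquad (T \in \bN_m(K),\ T \neq 0).
  \]
  In \cite{Boua} it is written $\|\omega\|_{\bCH^{m,\alpha}(K)}$ for
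  $\alpha>0$ and $\|\omega\|_{\bCH^m(K)}$ for $\alpha=0$. It is
  nondecreasing in $\alpha$, because $\bF \leq \bN$. Writing
  $|\omega(T)| = |\omega(T)|^{1-\theta}|\omega(T)|^\theta$, we also see
  that, if $\|\omega\|_{\alpha,K}$ is finite,
  \begin{equation}
    \label{eq:interp}
    \|\omega\|_{\theta\alpha,K} \leq
    \|\omega\|_{0,K}^{1-\theta}\, \|\omega\|_{\alpha,K}^{\theta}
    \qquad (0<\theta<1).
  \end{equation}

  For $0<\alpha\leq 1$, we call $\omega$ an \emph{$\alpha$-fractional
  $m$-charge} if $\|\omega\|_{\alpha,K}<\infty$ for all $K$. These
  functionals form the space $\bCH^{m,\alpha}(\R^d)$, topologized by
  the seminorms $\|\cdot\|_{\alpha,K}$. They satisfy
  \begin{equation}
    \label{eq:holder}
    |\omega(S)-\omega(T)| \leq 2\|\omega\|_{\alpha,K}\,\bF(S-T)^\alpha
    \qquad (S,T \in B_m(K)).
  \end{equation}
  In particular they are $\bF$-continuous on each $B_m(K)$, which is
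  the defining property of a charge.

  A smooth form $\phi$ is identified with the functional
  $T \mapsto T(\phi)$. It is fractional for every exponent, since
  $\|\phi\|_{1,K} \leq \|\chi\phi\|_\flat$ for any $\chi \in \calD^0$
  equal to $1$ near $K$.
\end{Empty}

\begin{Empty}[Weak* convergence]
  A sequence $(\omega_n)$ \emph{converges weakly-*} to $\omega$ in
  $\bCH^{m,\alpha}(\R^d)$ if, for every $K$,
  \[
  \sup_n \|\omega_n\|_{\alpha,K} < \infty
  \qquad\text{and}\qquad
  \|\omega_n - \omega\|_{0,K} \to 0.
  \]
  Replacing the second condition by pointwise convergence on
  $\bN_m(K)$ gives the same notion. Indeed, by~\eqref{eq:holder} a
  bounded sequence is equicontinuous on the compact set $B_m(K)$.
\end{Empty}

\begin{Lemma}
  \label{lem:cap}
  There is a constant $c = c(d)$ such that, for all
  $T \in \bN_{m+m'}(K)$ and $\phi \in \calD^m$,
  \begin{itemize}
  \item[(A)] $\bN(T \hel \phi) \leq c\, \|\phi\|_\flat\, \bN(T)$;
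  \item[(B)] $\bF(T \hel \phi) \leq c\, \|\phi\|_\flat\, \bF(T)$;
  \item[(C)] $\bF(T \hel \phi) \leq c\, \|\phi\|_{0,K}\, \bN(T)$.
  \end{itemize}
\end{Lemma}

\begin{proof}
  Choose $c$ so that
  $\|\xi \wedge \zeta\| \leq \frac{c}{2}\|\xi\|\,\|\zeta\|$ for all
  covectors $\xi,\zeta$. For $\psi \in \calD^{m'}$, the Leibniz rule
  gives
  \[
  \partial(T \hel \phi) = (-1)^m\bigl((\partial T) \hel \phi
  - T \hel \diff\phi\bigr) \quad (m' \geq 1),
  \qquad
  \|\phi \wedge \psi\|_\flat \leq c\,\|\phi\|_\flat \|\psi\|_\flat .
  \]
  These yield (A) and (B), respectively. For (C), we exchange $\phi$
  and $\psi$ and apply (A) to $\psi$:
  \[
  |(T \hel \phi)(\psi)| = |(T \hel \psi)(\phi)|
  \leq \|\phi\|_{0,K}\, \bN(T \hel \psi)
  \leq c\, \|\phi\|_{0,K}\, \bN(T)\, \|\psi\|_\flat . \qedhere
  \]
\end{proof}

\section{Smooth approximation of fractional charges}
\label{sec:approx}

We say that a sequence $(\omega_n)_{n \geq 0}$ in $\calD^m$ is an
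\emph{$\alpha$-approximation of $\omega$ on $K$}, with constant
$A \geq 0$, if for all $n$
\[
\|\omega_n\|_\flat \leq A\, 2^{n(1-\alpha)}
\qquad\text{and}\qquad
\|\omega - \omega_n\|_{0,K} \leq A\, 2^{-n\alpha}.
\]
This property persists when $K$ or $\alpha$ is made smaller.

\begin{Proposition}
  \label{prop:approx}
  Every $\omega \in \bCH^{m,\alpha}(\R^d)$ has an
  $\alpha$-approximation on $K$ with constant $\|\omega\|_{\alpha,K}$.
\end{Proposition}

\begin{proof}
  If $\|\omega\|_{\alpha,K}=0$, take $\omega_n=0$. Otherwise we may
  assume that $\|\omega\|_{\alpha,K}=1$. Fix $n$, and put $t = 2^{-n}$,
  $B = B_m(K)$ and
  $D = \{\phi \in \calD^m : \|\phi\|_\flat \leq t^{\alpha-1}\}$. For
  every $T \in B$,
  \[
  \omega(T) \leq \bF(T)^\alpha < t^\alpha + t^{\alpha-1}\bF(T)
  = t^\alpha + \sup_{\phi \in D} T(\phi).
  \]
  (For the strict inequality, distinguish the cases $\bF(T)<t$ and
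  $\bF(T) \geq t$.) So at each point of $B$, at least one of the
  $\bF$-continuous affine functions
  \[
  f_\phi(T) = \omega(T) - T(\phi) - t^\alpha \qquad (\phi \in D)
  \]
  is negative. By Theorem~\ref{thm:FF}, finitely many forms
  $\phi_1,\dots,\phi_r \in D$ suffice for this. The image of $B$ under
  $(f_{\phi_1},\dots,f_{\phi_r})$ is then a convex subset of $\R^r$
  disjoint from $[0,\infty)^r$. Separating the two sets by a
  hyperplane, we find $\lambda_1,\dots,\lambda_r \geq 0$, with sum $1$,
  such that $\sum_i \lambda_i f_{\phi_i} \leq 0$ on $B$.

  The form $\omega_n = \sum_i \lambda_i \phi_i$ belongs to $D$, and
  $\omega - \omega_n \leq t^\alpha$ on $B$. As $B=-B$, this means that
  $\|\omega-\omega_n\|_{0,K} \leq t^\alpha$.
\end{proof}

The next statement is needed in the main theorem only for uniqueness.

\begin{Corollary}
  \label{cor:dense}
  Every $\omega \in \bCH^{m,\alpha}(\R^d)$ is the weak* limit of a
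  sequence of smooth forms.
\end{Corollary}

\begin{proof}
  Take a locally finite partition of unity $(\chi_j)$ in $\calD^0$ and,
  for each $j$, an $\alpha$-approximation $(\omega_{j,n})_n$ of $\omega$
  on $\spt\chi_j$. The forms $\omega_n = \sum_j \chi_j\omega_{j,n}$ are
  smooth. For $T \in \bN_m(K)$ we have
  \[
  \omega_n(T) = \sum_j \omega_{j,n}(T \hel \chi_j), \qquad
  \omega(T) = \sum_j \omega(T \hel \chi_j),
  \]
  where $j$ runs over a finite set that depends only on $K$. By
  Lemma~\ref{lem:cap}(A) and (B), there is $C$, independent of $n$ and
  $T$, such that
  \[
  |\omega_n(T)| \leq C\, 2^{n(1-\alpha)}\,\bF(T), \qquad
  |\omega(T)-\omega_n(T)| \leq C\, 2^{-n\alpha}\,\bN(T).
  \]
  In particular $\|\omega-\omega_n\|_{0,K} \to 0$. Now let $\bN(T)=1$.
  Using the first bound if $\bF(T) \leq 2^{-n}$ and the second one
  otherwise, we get
  $|\omega_n(T)| \leq (C+\|\omega\|_{\alpha,K})\,\bF(T)^\alpha$. Hence
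  $\sup_n\|\omega_n\|_{\alpha,K}<\infty$.
\end{proof}

\section{Main result}
\label{sec:main}

\begin{Theorem}[{Bouafia \cite[Theorem~6.1]{Boua}}]
  \label{thm:main}
  Let $0<\alpha,\beta\leq 1$ and suppose that
  $\gamma = \alpha+\beta-1$ is positive. Exactly one map
  \[
  \wedge \colon \bCH^{m,\alpha}(\R^d) \times \bCH^{m',\beta}(\R^d)
  \to \bCH^{m+m',\gamma}(\R^d)
  \]
  has the following two properties.
  \begin{itemize}
  \item[(A)] On smooth forms, it is the pointwise exterior product.
  \item[(B)] If $\omega^{(p)} \to \omega$ weakly-* in
    $\bCH^{m,\alpha}(\R^d)$ and $\eta^{(p)} \to \eta$ weakly-* in
    $\bCH^{m',\beta}(\R^d)$, then
    $\omega^{(p)} \wedge \eta^{(p)} \to \omega \wedge \eta$ weakly-* in
    $\bCH^{m+m',\gamma}(\R^d)$.
  \end{itemize}
  This map is bilinear and continuous. More precisely, for every $K$,
  \begin{equation}
    \label{eq:main}
    \|\omega \wedge \eta\|_{\gamma,K} \leq \frac{6c}{1-2^{-\gamma}}\,
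    \|\omega\|_{\alpha,K}\, \|\eta\|_{\beta,K}.
  \end{equation}
\end{Theorem}

\begin{proof}
  Uniqueness follows from Corollary~\ref{cor:dense}. To construct the
  product, let $T \in \bN_{m+m'}(K)$, let $(\omega_n)$ be an
  $\alpha$-approximation of $\omega$ on $K$ with constant $A$, and set
  \begin{equation}
    \label{eq:def}
    (\omega \wedge \eta)(T) = \lim_{n\to\infty} \eta(T \hel \omega_n).
  \end{equation}

  \emph{The limit exists.} We may assume that $\bN(T)=1$. Let
  $k \geq 0$ be the integer with $2^{-k-1} < \bF(T) \leq 2^{-k}$, and
  put
  \[
  S_k = T \hel \omega_k, \qquad
  S_n = T \hel (\omega_n - \omega_{n-1}) \quad (n>k).
  \]
  We have $\|\omega_n-\omega_{n-1}\|_\flat \leq 2A\,2^{n(1-\alpha)}$ and
  $\|\omega_n-\omega_{n-1}\|_{0,K} \leq 3A\,2^{-n\alpha}$. Hence
  Lemma~\ref{lem:cap} gives, for all $n \geq k$,
  \begin{equation}
    \label{eq:Sn}
    \bN(S_n) \leq 3cA\, 2^{n(1-\alpha)}, \qquad
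    \bF(S_n) \leq 3cA\, 2^{-n\alpha}.
  \end{equation}
  The first bound comes from part (A) of the lemma. The second comes
  from part (B) when $n=k$, and from part (C) when $n>k$. Since $\eta$
  is $\beta$-fractional and
  $(1-\alpha)(1-\beta)-\alpha\beta = -\gamma$, it follows that
  \[
  |\eta(S_n)| \leq 3cA\, \|\eta\|_{\beta,K}\, 2^{-n\gamma}.
  \]
  Therefore $\eta(T \hel \omega_n) = \eta(S_k)+\dots+\eta(S_n)$
  converges, and
  \begin{equation}
    \label{eq:bound}
    \Bigl|\lim_{n\to\infty} \eta(T \hel \omega_n)\Bigr|
    \leq \frac{3cA\,\|\eta\|_{\beta,K}}{1-2^{-\gamma}}\, 2^{-k\gamma}
    \leq \frac{6cA\,\|\eta\|_{\beta,K}}{1-2^{-\gamma}}\, \bF(T)^\gamma.
  \end{equation}

  \emph{The limit is independent of all choices.} If $(\omega_n')$ is
  another $\alpha$-approximation of $\omega$ on $K$, then by
  Lemma~\ref{lem:cap}(A) and (C) the currents
  $T \hel (\omega_n-\omega_n')$ also satisfy~\eqref{eq:Sn}, with another
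  constant. So $\eta(T \hel (\omega_n-\omega'_n)) = O(2^{-n\gamma})$,
  and the two limits agree. An approximation on $K$ is also one on
  $\spt T$, so the choice of $K$ does not matter either. Likewise, the
  limit is unchanged if $\alpha$ and $\beta$ are replaced by smaller
  exponents whose sum exceeds $1$.

  Approximations can be added and multiplied by scalars.
  Thus~\eqref{eq:def} is linear in each of $T$, $\omega$ and $\eta$. By
  Proposition~\ref{prop:approx} we may take $A=\|\omega\|_{\alpha,K}$
  in~\eqref{eq:bound}. This proves~\eqref{eq:main}, so
  $\omega\wedge\eta$ is $\gamma$-fractional and $\wedge$ is continuous.

  \emph{Proof of} (A). Let $\omega$ and $\eta$ be smooth, and let
  $\chi \in \calD^0$ equal $1$ near $K$. The constant sequence
  $\omega_n=\chi\omega$ is an $\alpha$-approximation of $\omega$ on $K$,
  and $\eta(T \hel \chi\omega)$ is the value of $T$ on the pointwise
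  product of $\omega$ and $\eta$.

  \emph{Proof of} (B). By~\eqref{eq:main}, the sequence
  $(\omega^{(p)} \wedge \eta^{(p)})$ is bounded in
  $\bCH^{m+m',\gamma}(\R^d)$. Choose $\theta \in (0,1)$ such that
  $\gamma' = \theta\alpha+\theta\beta-1$ is positive.
  By~\eqref{eq:interp}, $\omega^{(p)} \to \omega$ in the topology of
  $\bCH^{m,\theta\alpha}(\R^d)$, and $\eta^{(p)} \to \eta$ in that of
  $\bCH^{m',\theta\beta}(\R^d)$. The product is the same for these
  exponents, and we have shown that it is continuous. Hence, for every
  $K$,
  \[
  \|\omega^{(p)} \wedge \eta^{(p)} - \omega \wedge \eta\|_{0,K} \leq
  \|\omega^{(p)} \wedge \eta^{(p)} - \omega \wedge \eta\|_{\gamma',K}
  \to 0. \qedhere
  \]
\end{proof}

\begin{Empty}[Rules of calculus]
  The exterior derivative is defined by
  $\diff\omega(T) = \omega(\partial T)$. As $\partial$ increases neither
  $\bN$ nor $\bF$, the operator $\diff$ increases none of the seminorms
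  $\|\cdot\|_{\alpha,K}$, $0 \leq \alpha \leq 1$, and so it preserves
  weak* convergence. By Corollary~\ref{cor:dense} and
  Theorem~\ref{thm:main}(B), graded commutativity and the Leibniz rule
  pass from smooth forms to fractional charges. So does associativity,
  when the three exponents add up to more than $2$.
\end{Empty}

\begin{Empty}[Charges over a compact set]
  Let $\bCH^{m,\alpha}(K)$ be the space of linear functionals defined
  only on $\bN_m(K)$ for which $\|\omega\|_{\alpha,K}<\infty$.
  Proposition~\ref{prop:approx} and the construction above evaluate
  $\omega$ and $\eta$ only on currents supported in $K$. They therefore
  give, for every compact $K \subseteq \R^d$, a product
  \[
  \bCH^{m,\alpha}(K) \times \bCH^{m',\beta}(K) \to \bCH^{m+m',\gamma}(K)
  \]
  that satisfies (A), (B) and~\eqref{eq:main}. It is again unique,
  because the end of the proof of Corollary~\ref{cor:dense} shows that
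  an $\alpha$-approximation of $\omega$ on $K$ converges weakly-* to
  $\omega$ in $\bCH^{m,\alpha}(K)$.
\end{Empty}

\end{document}
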